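# A direct proof of the Torelli theorem for ALH\* gravitational instantons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collins, Jacob and Lin proved that an ALH\* gravitational instanton is determined by the cohomology classes of its hyperkähler triple. We give a short proof. Like theirs, it starts from the decay estimate of Sun and Zhang. Apart from that estimate it uses only textbook results.

## 1. Introduction

We write a hyperkähler triple on a 4-manifold as $(\omega,\Omega)=(\omega_1,\omega_2+i\omega_3)$. Thus $\Omega$ determines a complex structure, $\omega$ is a Kähler form for it, and $2\omega^2=\Omega\wedge\bar\Omega$. A *rotation* is the action of a constant element of $SO(3)$ on the triple. An *ALH\* gravitational instanton* is a complete connected hyperkähler 4-manifold with one end, asymptotic at some polynomial rate to one of the Calabi models recalled in §2.

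**Theorem.** *Let $(X,\omega,\Omega)$ and $(X',\omega',\Omega')$ be ALH\* gravitational instantons, and let $F:X\to X'$ be a homeomorphism with*
$$F^*[\omega']=[\omega]\in H^2(X;\mathbb R),\qquad F^*[\Omega']=[\Omega]\in H^2(X;\mathbb C).$$
*Then there is a diffeomorphism $f:X\to X'$ with $f^*\omega'=\omega$ and $f^*\Omega'=\Omega$. Moreover $f_*=F_*$ on $H_2(X;\mathbb Z)$.*

### Previous results

For a diffeomorphism $F$, the Theorem is due to Collins, Jacob and Lin [3, Theorem 3.9]; see also the survey [6]. Theirs is the only proof I know in the literature. Starting from the Sun–Zhang estimate [15], it has four stages:

1. It constructs a special Lagrangian fibration near infinity by mean curvature flow [4].
2. It rotates and compactifies to a rational elliptic surface.
3. It applies the Gross–Hacking–Keel Torelli theorem [10], with a Weyl chamber argument.
4. It applies a uniqueness theorem for asymptotically semi-flat Ricci-flat metrics [5].

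Hein, Sun, Viaclovsky and Zhang [11] showed that, in another complex structure, $X$ compactifies to a weak del Pezzo surface. They also proved uniqueness of the metric in its class, among metrics exponentially asymptotic to a fixed model. Lee and Lin [12] used weak del Pezzo surfaces to determine the image of the period map. The Torelli theorems for ALH, ALG and ALG\* instantons were proved by gluing into K3 surfaces [2, 7].

### What is new

The contribution is the proof. It uses the complex structure of [11], but no result of [3, 4, 5, 10, 11, 12]. There are three simplifications.

- **Charts at infinity (§3).** In logarithmic coordinates our charts are $C^1$-small perturbations of the identity on convex sets, so they are injective. Riemann's extension theorem shows that they are compatible. This replaces the projective embedding, the Remmert–Stein theorem and the normalization in [11].
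- **Matching the surfaces (§§4–5).** The curve at infinity is a torus, so $F$ extends to the compactifications up to homotopy. Riemann–Roch shows that the extension preserves effective classes. Blowing down then produces the isomorphism, without deformation theory or Weyl groups.
- **Matching the metrics (§6).** Only the leading term of the Kähler form is needed, and the periods determine it. One application of Stokes' theorem shows that the two Kähler forms are equal. No $\partial\bar\partial$-lemma or Monge–Ampère estimate is used.

Several ideas are borrowed, and are proved here in the form needed. The holomorphic functions and local coordinates of §3 come from [11]. Reading the restriction map $\operatorname{Pic}Y\to\operatorname{Pic}D$ from periods, and recovering an anticanonical pair $(Y,D)$ from it, goes back to Looijenga [13]; see also [12, 14]. On closed 4-manifolds the Stokes argument is well known; see [9].

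## 2. The model and the two analytic inputs

A *Calabi model* is built from:

- an elliptic curve $D$ with a holomorphic 1-form $\alpha\ne0$;
- a Hermitian holomorphic line bundle $p:L\to D$ of degree $b>0$, whose curvature form $\omega_D\in 2\pi c_1(L)$ is translation invariant.

Define $a>0$ by $2a^2\omega_D=i\alpha\wedge\bar\alpha$. For $\xi\in L\setminus D$ put $t=-\log|\xi|^2$, so that $i\partial\bar\partial t=\omega_D$. If $w$ is a local linear fibre coordinate, the model structure on $\{t>0\}$ is
$$\Omega_0=\frac{dw}{w}\wedge\alpha,\qquad 
\omega_0=\frac{2a}{3}\,i\partial\bar\partial\, t^{3/2}
=t^{1/2}\beta+\frac a2\,t^{-1/2}\,i\partial t\wedge\bar\partial t, \tag{1}$$
where $\beta=a\omega_D$. Since $\int_D\omega_D=2\pi b$, **the form $\beta$ depends only on $(D,\alpha,b)$.**

These are the Gibbons–Hawking ends over $T^2\times[0,\infty)$ with linear potential, at any scale [15, Definition 6.16]. The distance $r$ from a fixed point is comparable to $t^{3/4}$.

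**Decay estimate** (Sun–Zhang [15, Theorem 6.19]). *Let $(X,\omega,\Omega)$ be an ALH\* gravitational instanton. After a rotation, the complement of a compact set in $X$ can be identified smoothly with the end $\{t>T\}$ of a Calabi model so that, for some $\delta>0$ and all $k\geq 0$,*
$$|\nabla^k(\omega-\omega_0)|+|\nabla^k(\Omega-\Omega_0)|=O(e^{-\delta r^{2/3}})$$
*in the model metric.*

Call the triple *normalized* if this holds with no rotation.

**Hörmander's estimate** ([8, Ch. VIII, Theorem 6.1], applied to $\Omega\wedge v$). *Let $(X,\omega,\Omega)$ be a complete hyperkähler 4-manifold, $\psi$ a smooth plurisubharmonic function, and $v$ a smooth $\bar\partial$-closed $(0,1)$-form. Suppose that $i\partial\bar\partial\psi\ge\lambda\omega$ on the support of $v$, with $\lambda$ positive and continuous, and that $\int\lambda^{-1}|v|_\omega^2e^{-\psi}\omega^2<\infty$. Then $v=\bar\partial u$ for a smooth function $u$ with $\int|u|^2e^{-\psi}\omega^2<\infty$.*

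From now on, norms on the end are taken in the *cylindrical metric*
$$\hat\omega=\omega_D+i\partial t\wedge\bar\partial t .$$
It is invariant under the cocompact action of $\mathbb C^*$ on $L\setminus D$, so it has bounded geometry. Over a small disc in $D$ with coordinate $x$, it is comparable to $|dx|^2+|dw/w|^2$.

Call a tensor *negligible* if it and all its derivatives are $O(t^{-n})$ for every $n$. By (1), passing between the $C^k$ norms of $\omega_0$ and $\hat\omega$ costs only powers of $t$. So for a normalized triple, $\omega-\omega_0$ and $\Omega-\Omega_0$ are negligible. The difference of the two complex structures is negligible too, since $T^{0,1}=\ker\Omega$ and $\Omega_0$ is $\mathbb C^*$-invariant. The volume forms $\omega^2$ and $\hat\omega^2$ are comparable.

Standard facts about compact complex surfaces can be found in [1]. Homology has integer coefficients.

## 3. Adding an elliptic curve at infinity

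In this section $(X,\omega,\Omega)$ is normalized. A section $s\in H^0(D,L^k)$, $k\geq1$, defines a holomorphic function $h_s(\xi)=s(p(\xi))/\xi^k$ on the model. By homogeneity, $h_s$ and all its derivatives are $O(e^{kt/2})$.

**Lemma 1.** *There is a holomorphic function $\tilde h_s$ on $X$ with*
$$|\tilde h_s-h_s|+|d(\tilde h_s-h_s)|=O(t^{-1}e^{kt/2}).$$

*Proof.* On the model, for large $t$,
$$i\partial\bar\partial(kt-2\log t)=(k-2/t)\,\omega_D+2t^{-2}\,i\partial t\wedge\bar\partial t\ \ge\ 2t^{-2}\omega_0 .$$
Hence $i\partial\bar\partial(kt-2\log t)\ge t^{-2}\omega$ in the complex structure of $X$, for large $t$. Compose $kt-2\log t$ with a smooth convex function that is constant up to a large value and is eventually the identity. This gives a smooth plurisubharmonic function $\psi$ on $X$. On some region $\{t>T\}$ it satisfies $e^{-\psi}=t^2e^{-kt}$ and $i\partial\bar\partial\psi\geq t^{-2}\omega$.

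Let $\chi$ be a cutoff supported in $\{t>T\}$ and equal to $1$ near infinity. Put $v=\bar\partial(\chi h_s)$ on $X$. Since $h_s$ is holomorphic on the model, $e^{-kt/2}v$ is negligible. Hörmander's estimate gives $u$ with $\bar\partial u=v$ and
$$\int_{\{t>T\}}|u|^2t^2e^{-kt}\,\hat\omega^2<\infty .$$
So $\|u\|_{L^2(B)}=O(t^{-1}e^{kt/2})$ on cylindrical balls $B$ of a fixed small radius. On these balls the interior elliptic estimate
$$\|u\|_{C^1(\frac12B)}\le C\big(\|u\|_{L^2(B)}+\|\bar\partial u\|_{C^2(B)}\big)$$
holds with a uniform constant. Take $\tilde h_s=\chi h_s-u$. ∎

**Proposition 2.** *There is a smooth projective rational surface $Y$ containing $D$, with $X=Y\setminus D$ as a complex manifold, such that:*

*(i) $D^2=b$, and $\Omega$ has a simple pole along $D$ with residue $\alpha$. In particular $K_Y=-D$.*

*(ii) Take any smooth tubular neighbourhood of $D$ in $Y$. Let $p:N\to D$ be its unit circle bundle, and let $j_\varepsilon:N\to X$ be the embedding at radius $\varepsilon$. Then*
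$$j_\varepsilon^*\omega-\sqrt{-2\log\varepsilon}\;p^*\beta\longrightarrow0\quad\text{uniformly on }N\text{ as }\varepsilon\to0. \tag{2}$$

*Proof.* Let $Y$ be the compact topological manifold obtained by adding the zero section of $L$ to the end of $X$.

*Charts.* Fix $P\in D$. Since $L^3$ and $L^4$ are very ample, there are $s_0,s_1\in H^0(L^3)$ and $s_2\in H^0(L^4)$ such that $s_0$ and $s_2$ do not vanish at $P$, and $s_1/s_0$ is a coordinate at $P$. Over a small round disc $\Delta$ in this coordinate,
$$x=h_{s_1}/h_{s_0},\qquad w=h_{s_0}/h_{s_2}$$
are a base coordinate and a linear fibre coordinate on $L$. By Lemma 1, the functions $\tilde x=\tilde h_{s_1}/\tilde h_{s_0}$ and $\tilde w=\tilde h_{s_0}/\tilde h_{s_2}$ are holomorphic on the part of $X$ where $x\in\Delta$ and $t$ is large. There they satisfy
$$\tilde x=x+u_1,\qquad \tilde w=we^{u_2},\qquad |u_j|+|du_j|=O(1/t). \tag{3}$$

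Put $\zeta=\log w$. For large $T$, the map $(x,\zeta)\mapsto(x+u_1,\zeta+u_2)$ has derivative within $\frac12$ of the identity on the convex set $\Delta\times\{\operatorname{Re}\zeta<-T\}$. It is therefore an injective local diffeomorphism. It commutes with $\zeta\mapsto\zeta+2\pi i$, so $(\tilde x,\tilde w)$ is injective on $\Delta\times\{0<|w|<e^{-T}\}$.

By (3), $(\tilde x,\tilde w)$ extends continuously to $w=0$ as $(x,0)\mapsto(x,0)$. The extension is injective, because $\tilde w\neq0$ when $w\neq0$. By invariance of domain it is a homeomorphism onto an open subset of $\mathbb C^2$.

The transition maps between these charts are continuous, and they are holomorphic off $\{\tilde w=0\}$. By Riemann's extension theorem they are holomorphic. So $Y$ is a compact complex surface containing $X$ and $D$ with their given complex structures.

*Part (i).* By (3), the ratio of two of the defining functions $\tilde w$ restricts on $D$ to the ratio of the corresponding fibre coordinates $w$. So $\mathcal O_Y(D)|_D\cong L$ and $D^2=b$.

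Write $\Omega=G\,\frac{d\tilde w}{\tilde w}\wedge d\tilde x$ and $\alpha=G_0(x)\,dx$. Then $G$ is holomorphic off $D$, and $G=G_0(\tilde x)+O(1/t)$ by (3). So $G$ extends holomorphically and equals $G_0$ on $D$.

*Part (ii).* Write $\beta=m(x)\,i\,dx\wedge d\bar x$. By (1) and (3),
$$\omega=t^{1/2}\,m(\tilde x)\,i\,d\tilde x\wedge d\bar{\tilde x}+O(t^{-1/2}),\qquad t=-2\log|\tilde w|+O(1),$$
where the first error may be measured in $|d\tilde x|^2+|d\tilde w/\tilde w|^2$.

The functions $\tilde x\circ j_\varepsilon$ and $\varepsilon^{-1}\tilde w\circ j_\varepsilon$ are smooth up to $\varepsilon=0$. At $\varepsilon=0$ the first equals $x\circ p$ and the second does not vanish. Hence, locally uniformly over $D$:

- $\tilde x\circ j_\varepsilon=x\circ p+O(\varepsilon)$ in $C^1$;
- $j_\varepsilon^*(d\tilde w/\tilde w)$ is bounded;
- $t\circ j_\varepsilon=-2\log\varepsilon+O(1)$.

Since $\sqrt{t+O(1)}-\sqrt t\to0$, this gives (2).

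*Rationality.* Since $D^2>0$, the surface $Y$ is projective, and $D$ is nef and big. Kawamata–Viehweg vanishing gives $H^1(\mathcal O_Y)=H^1(K_Y+D)=0$. Also $H^0(2K_Y)=H^0(-2D)=0$. By Castelnuovo's criterion $Y$ is rational. ∎

Since $Y$ is rational, we identify $\operatorname{Pic}Y=H^2(Y;\mathbb Z)=H_2(Y)$. The exact sequence of the pair $(Y,X)$ and the Thom isomorphism give the exact sequence
$$H_1(D)\xrightarrow{\ \tau\ }H_2(X)\xrightarrow{\ \iota\ }H_2(Y)\xrightarrow{\ \cdot D\ }\mathbb Z. \tag{4}$$
Here $\tau(\gamma)$ is the *tube* $j_\varepsilon(p^{-1}\gamma)$. By (2) and the residue theorem,
$$\int_{\tau(\gamma)}\omega=0,\qquad \int_{\tau(\gamma)}\Omega=2\pi i\int_\gamma\alpha. \tag{5}$$
Integration of $\alpha$ identifies $H_1(D)$ with a lattice $\Lambda\subset\mathbb C$. So a tube class is determined by its $\Omega$-period.

Since $b\ne0$, the Gysin sequence shows that $p^*:H^1(D;\mathbb Z)\to H^1(N;\mathbb Z)$ is an isomorphism. Dually, the tori $p^{-1}\gamma$ generate $H_2(N)$. Thus the tubes are exactly the classes in $H_2(X)$ that can be represented outside every compact set.

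## 4. What the periods determine

Let $F:X\to X'$ be as in the Theorem. Objects attached to $X'$ carry a prime.

**Both triples may be assumed normalized.** The hypothesis and conclusion are unchanged if we apply the same rotation to both triples. So assume that $(\omega,\Omega)$ is normalized, and let $(\omega'',\Omega'')$ be a normalized rotation of $(\omega',\Omega')$.

By (5), $\pm\omega''$ are the only unit combinations of the triple on $X'$ that vanish on all tubes. The homeomorphism $F$ identifies the tubes of $X$ with those of $X'$, so $\omega'$ vanishes on all tubes. Hence $(\omega',\Omega')$ equals $(\omega'',e^{i\theta}\Omega'')$ or $(-\omega'',e^{i\theta}\bar\Omega'')$ for some $\theta$. Both are normalized. In the first case, multiply the 1-form of the model by $e^{i\theta}$. In the second, first replace the curve, the line bundle and the 1-form by their complex conjugates.

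Let $(Y,D)$ and $(Y',D')$ be the compactifications from Proposition 2.

**Lemma 3.** *There are an isometry $\phi:\operatorname{Pic}Y\to\operatorname{Pic}Y'$ and a biholomorphism $g:D\to D'$ with*
$$\phi(D)=D',\qquad \phi\circ\iota=\iota'\circ F_*,\qquad g^*\alpha'=\alpha .$$
*In particular $b=b'$ and $g^*\beta'=\beta$.*

*Proof.* Choose an open tubular neighbourhood $U'$ of $D'$, and a closed one $U$ of $D$ with $F(U\setminus D)\subset U'$. Write $N=\partial U$. On each side, punctured tubular neighbourhoods of shrinking radius form a neighbourhood basis of infinity, and their inclusions are homotopy equivalences. Interlacing the two bases by means of $F$ shows that $F$ restricts to a homotopy equivalence
$$F_\infty:N\to U'\setminus D'\simeq N'.$$

Maps to a torus are classified up to homotopy by their effect on integral $H^1$. Since $p^*$ and $p'^*$ are isomorphisms on $H^1$, there is a real affine diffeomorphism $g:D\to D'$ with $p'F_\infty\simeq gp$.

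Now $U$ is the mapping cylinder of $p$, and $U'$ deformation retracts onto $D'$. So this homotopy gives a continuous map $\bar F:Y\to Y'$ that equals $F$ outside $U$, maps $U$ into $U'$, and equals $g$ on $D$.

Compare the decompositions $Y=\overline{Y\setminus U}\cup U$ and $Y'=X'\cup U'$. The map $\bar F$ is a homotopy equivalence on each piece and on the intersection. By Mayer–Vietoris it is an isomorphism on homology, and $\deg\bar F=\deg F_\infty=\pm1$.

Put $\phi=\bar F_*$ on $H_2$. Then $\phi\iota=\iota'F_*$, since every class in $H_2(X)$ is represented outside $U$. The map $\phi$ multiplies intersection numbers by $\deg\bar F$, and it sends $D$ to $(\deg g)D'$. Both $D^2$ and $D'^2$ are positive. So $\deg\bar F=\deg F_\infty=1$, and $\phi$ is an isometry.

The torus $p^{-1}\gamma$ is Poincaré dual in $N$ to the pullback of the class dual to $\gamma$ in $D$. Hence $F_*\tau(\gamma)=(\deg g)\,\tau'(g_*\gamma)$. By (5), the translation-invariant forms $\alpha$ and $(\deg g)\,g^*\alpha'$ have the same periods, so they are equal. Thus $g$ is holomorphic, and consequently $\deg g=1$. ∎

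**Lemma 4.** *After composing $g$ with a translation, $g^*(\phi(A)|_{D'})\cong A|_D$ for every $A\in\operatorname{Pic}Y$.*

*Proof.* First suppose $A\cdot D=0$. By Bertini's theorem, write $A=C_+-C_-$ with $C_\pm$ smooth curves meeting $D$ transversally in distinct points. Choose a 1-chain $c$ in $D$ with $\partial c=(C_+-C_-)|_D$.

Remove small discs from $C_\pm$ around these points, and join the boundary circles by a thin tube over $c$. This gives a cycle $\Gamma$ in $X$ with $\iota\Gamma=A$. The form $\Omega$ vanishes on complex curves, so shrinking the tube gives
$$\int_\Gamma\Omega=-2\pi i\int_c\alpha .$$
By Abel's theorem, this says that
$$A|_D=-\frac1{2\pi i}\int_\Gamma\Omega\qquad\text{in }\operatorname{Pic}^0D=\mathbb C/\Lambda .$$
By (4) and (5), this formula holds for every $\Gamma$ with $\iota\Gamma=A$. Apply it also on $Y'$ to the class $F_*\Gamma$, which represents $\phi(A)$ and has the same period. Since $g^*\alpha'=\alpha$, the lemma follows for $A\in D^\perp$.

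We have $\operatorname{Pic}Y=D^\perp\oplus\mathbb ZA_0$ for some $A_0$ with $A_0\cdot D>0$. Translations of $D$ act transitively on the line bundles of any fixed positive degree. They fix $\alpha$ and act trivially on $\operatorname{Pic}^0D$. So a translation arranges the claim for $A_0$ and disturbs nothing already proved. ∎

**Lemma 5.** *A class $A\in\operatorname{Pic}Y$ is effective if and only if $\phi(A)$ is.*

*Proof.* By symmetry, it suffices to show that $M=\phi(C)$ is effective for each irreducible curve $C\subset Y$. Note that $C\cdot D\geq0$. We have $h^2(M)=h^0(-D'-M)=0$, because $D'$ is nef and $D'\cdot(-D'-M)<0$. Riemann–Roch and adjunction give
$$h^0(M)-h^1(M)=1+\tfrac12(C^2+C\cdot D)=p_a(C)+C\cdot D .$$
So $M$ is effective unless $C\cdot D=0$ and $h^1(M)=0$.

Suppose both hold. Then $C\subset X$, so $M|_{D'}$ is trivial by Lemma 4. The exact sequence
$$0=H^1(M)\to H^1(\mathcal O_{D'})\to H^2(M-D')\cong H^0(-M)^*$$
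shows that $-M$ is the class of an effective divisor $Z$. Since $Z\cdot D'=0$ and $D'^2>0$, the divisor $Z$ lies in $X'$. By (4), $[Z]+F_*[C]$ is a tube. Then (5) gives
$$0=\int_Z\omega'+\int_C\omega>0,$$
a contradiction. ∎

## 5. Reconstructing the surface

**Proposition 6.** *Let $Y,Y'$ be smooth projective rational surfaces with smooth anticanonical elliptic curves $D,D'$. Let $g:D\to D'$ be an isomorphism and $\phi:\operatorname{Pic}Y\to\operatorname{Pic}Y'$ an isometry. Suppose that:*

*(a) $\phi(D)=D'$;*

*(b) $g^*(\phi(A)|_{D'})\cong A|_D$ for all $A$;*

*(c) $A$ is effective if and only if $\phi(A)$ is.*

*Then $g$ extends to an isomorphism $f:Y\to Y'$ with $f_*=\phi$.*

*Proof.* We use induction on the Picard number.

Suppose that $Y$ contains a $(-1)$-curve $E$. Since $h^0(E)=1$, its class is not a sum of two nonzero effective classes. By (c), $\phi(E)$ is therefore the class of an irreducible curve $E'$. By (a) and adjunction, $E'$ is a $(-1)$-curve.

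The curves $E$ and $E'$ meet $D$ and $D'$ transversally in single points $P$ and $P'$. Distinct points of an elliptic curve are not linearly equivalent, so (b) gives $g(P)=P'$.

Contract $E$ and $E'$. The curves $D,D'$ map isomorphically onto anticanonical curves, whose pullbacks are $D+E$ and $D'+E'$. The new Picard groups are $E^\perp$ and $E'^\perp$, and (a)–(c) are inherited. By induction $g$ extends to the contracted surfaces. The extension sends $P$ to $P'$, so it lifts to the required $f$.

By symmetry, it remains to treat the case where neither surface contains a $(-1)$-curve. Then both are planes or both are Hirzebruch surfaces.

*Planes.* By (a), $\phi$ sends the class $H$ of a line to the class of a line. The inclusion $D\subset Y$ is the embedding given by the complete linear system of $H|_D$, and likewise for $D'$. So (b) gives $f$.

*Hirzebruch surfaces.* Let $\pi:Y\to\mathbb P^1$ be a ruling, with fibre class $R$ and a section $S$. The class $\phi(R)$ is primitive of square zero, and it is nef by (c). So it is the fibre class of a ruling $\pi'$ of $Y'$. The double cover $q=\pi|_D$ is given by the complete linear system of $R|_D$, and likewise for $q'$. By (b), we can identify the two bases so that $q'g=q$.

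Since $S-D$ has degree $-1$ on the fibres, restriction gives $\pi_*\mathcal O_Y(S)\cong q_*\mathcal O_D(S)$. So $Y$ is the bundle of rank-one quotients
$$Y=\mathbb P\big(q_*\mathcal O_D(S)\big),$$
with tautological class $S$. The curve $D$ is embedded by the evaluation map $q^*q_*\mathcal O_D(S)\to\mathcal O_D(S)$.

The same description holds for $Y'$ with the class $\phi(S)$, which has degree $1$ on the fibres. By (b), $g$ identifies the two descriptions. The resulting $f$ extends $g$ and agrees with $\phi$ on the basis $R,S$. ∎

## 6. Proof of the Theorem

By Lemmas 3–5 and Proposition 6, there is a biholomorphism $f:Y\to Y'$ with $f|_D=g$ and $f_*=\phi$. It restricts to a biholomorphism $X\to X'$. The forms $f^*\Omega'$ and $\Omega$ have the same divisor and the same residue, so
$$f^*\Omega'=\Omega .$$

Let $\Gamma\in H_2(X)$. By Lemma 3 and (4), $f_*\Gamma-F_*\Gamma$ is a tube. Its $\Omega'$-period is zero, so it vanishes. Thus $f_*=F_*$ on $H_2(X)$, and the form
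$$\eta=f^*\omega'-\omega$$
is exact, say $\eta=d\sigma$. It remains to show that $\eta=0$.

The forms $f^*\omega'$ and $\omega$ are Kähler for the same complex structure, and they have the same square $\frac12\Omega\wedge\bar\Omega$. So at each point the eigenvalues of $f^*\omega'$ relative to $\omega$ are $\lambda$ and $\lambda^{-1}$, for some $\lambda>0$. Therefore
$$-\eta^2=\frac{(\lambda-1)^2}{\lambda}\,\omega^2\ \ge\ 0, \tag{6}$$
with equality exactly where $\eta=0$.

Fix a tubular neighbourhood of $D$. Apply (2) to it and to its image under $f$. Since $g^*\beta'=\beta$, the leading terms cancel, and $\eta_\varepsilon=j_\varepsilon^*\eta$ tends to zero uniformly on $N$.

Each $\eta_\varepsilon$ is exact. By Hodge theory on the fixed closed manifold $N$, we can write $\eta_\varepsilon=d\sigma_\varepsilon$ with $\|\sigma_\varepsilon\|_{L^2}\le C\|\eta_\varepsilon\|_{L^2}$, where $C$ does not depend on $\varepsilon$. The form $j_\varepsilon^*\sigma-\sigma_\varepsilon$ is closed, so its product with the exact form $\eta_\varepsilon$ has integral zero.

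Let $X_\varepsilon\subset X$ be the compact domain bounded by $j_\varepsilon(N)$. By Stokes' theorem,
$$\Big|\int_{X_\varepsilon}\eta^2\Big|
=\Big|\int_Nj_\varepsilon^*\sigma\wedge\eta_\varepsilon\Big|
=\Big|\int_N\sigma_\varepsilon\wedge\eta_\varepsilon\Big|
\le C\|\eta_\varepsilon\|_{L^2}^2\longrightarrow0 .$$
The domains $X_\varepsilon$ exhaust $X$, so (6) forces $\eta=0$. Hence $f^*\omega'=\omega$. ∎

**Remark.** The bound on diffeomorphism types in [3] also follows from Proposition 2. The pair $(Y,D)$ is a weak del Pezzo surface of degree $b$ with a smooth anticanonical curve. Such pairs form ten deformation families, all with $b\le9$; see [12, §2.1].
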